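\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\tS{\tilde S}
\def\tI{\tilde I}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\goes}[1]{\xrightarrow{\ #1\ }}

\begin{document}
\title{A short proof of the Bruhat covering property\\ for affine symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg showed that if $w$ is an atom of an involution $y$ in the affine symmetric group, and
a Bruhat cover $wt$ of $w$ is an atom of an involution $z$, then $z$ depends only on $y$ and the
reflection $t$. We prove this theorem, together with the formula for $z$, by one induction along
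a reduced word. The argument uses no description of the set of atoms. We also give a short,
independent proof of the other main theorem in Marberg's paper, which identifies affine
involutions with weighted matchings in a cycle graph.
\end{abstract}

\section{Introduction}\label{intro-sect}

Fix an integer $n\geq 2$. A bijection $w:\ZZ\to\ZZ$ is an \emph{affine permutation} if it commutes
with $i\mapsto i+n$ and satisfies $\sum_{i=1}^n (w(i)-i)=0$. These maps form the \emph{affine
symmetric group} $\tS_n$. When $i$ and $j$ are incongruent modulo $n$, write $t_{ij}$ for the
affine permutation whose nontrivial cycles are $\{i+mn,j+mn\}$ for $m\in\ZZ$. Then $\tS_n$ is a
Coxeter group with simple generators $s_k=t_{k,k+1}$, and the $t_{ij}$ are its reflections.

Write $\ell$ for the length function. The \emph{Demazure product} $\circ$ is the associative
operation on $\tS_n$ for which $s_k\circ s_k=s_k$, and $u\circ v=uv$ whenever
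$\ell(uv)=\ell(u)+\ell(v)$ \cite[Theorem 7.1]{Humphreys}. Let $\tI_n=\{z\in\tS_n: z^2=1\}$.
The \emph{atoms} of $z\in\tI_n$ are the shortest solutions $w$ of the equation $w^{-1}\circ w=z$,
and $\cA(z)$ denotes the set of them. Our main purpose is to give a short proof of the following
result of Marberg \cite[Theorem 1.1]{M}.

\begin{theorem}[Bruhat covering property]\label{cover-thm}
Let $y,z,z'\in\tI_n$ and let $t$ be a reflection. Suppose $w,w'\in\cA(y)$ satisfy
$\ell(wt)=\ell(w)+1$ and $\ell(w't)=\ell(w')+1$. If $wt\in\cA(z)$ and $w't\in\cA(z')$, then $z=z'$.
\end{theorem}

For finite symmetric groups this is due to Hamaker, Marberg, and Pawlowski \cite{HMP}, who relied
in part on computer calculations. Both papers compute $z$ from $y$ and $t$, by operators that
extend the covering transformations of Incitti \cite{Incitti}. These results underlie the
transition formulas in \cite{CH,HMP,MZ}.

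The proof in \cite{M} goes through the structure of $\cA(y)$. It constructs two extremal atoms
using Theorem~\ref{match-thm} below, shows that $\cA(y)$ is a graded poset, develops an algorithm
that recovers $y$ from any of its atoms, and derives an affine version of the inequalities of Can,
Joyce, and Wyser \cite{CJW}. It then compares the runs of the algorithm on $w$ and $wt$, case by case.

We need none of these steps. A reduced word for $w$ arises by deleting a letter from one for $wt$.
We read the two words from left to right and follow the two involutions that they produce.
Inductions along such words are familiar from the work of Richardson and Springer \cite{RS} and
Hultman \cite{Hultman}, and our formulas for $z$ are Marberg's. What is new is the observation
that, once one condition on fixed points is added, these formulas are preserved each time a letter
is read. This is Lemma~\ref{step-lem}. It gives Theorem~\ref{cover-thm} in the constructive form
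of \cite[Theorem 8.10]{M}.

The other main result of Marberg's paper \cite[Theorem 5.4]{M} concerns the set $\cM_n$ of
$\NN$-weighted matchings in the cycle graph on $n$ vertices. Its terms are defined in
Section~\ref{order-sect}.

\begin{theorem}\label{match-thm}
There are poset isomorphisms $\omega_R:(\cM_n,\prec)\to(\tI_n,\prec_R)$ and
$\omega_L:(\cM_n,\prec)\to(\tI_n,\prec_L)$, with inverses $\lambda_R$ and $\lambda_L$, given by
the constructions in Section~\ref{order-sect}. They preserve both length and absolute length.
\end{theorem}

Although Theorem~\ref{cover-thm} no longer depends on this statement, we reprove it as well. The
idea is to read the weights as the code of an affine permutation, in the sense of Bj\"orner and
Brenti \cite{BB96}. This replaces the theory of admissible weighted involutions in \cite{M}.

\section*{Notation}

We write $\NN=\{0,1,2,\dots\}$. All congruences are modulo $n$, and a \emph{translate} of an
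integer, pair, or set is its image under a shift by a multiple of $n$. Fixed points count as cycles.
An integer $p$ is a \emph{left endpoint} of $y\in\tI_n$ if $p<y(p)$ and a \emph{right endpoint} if
$p>y(p)$. The \emph{mirror symmetry} is conjugation by $p\mapsto n+1-p$. It is an automorphism of
$\tS_n$ sending $s_k$ to $s_{n-k}$, so it respects $\ell$ and $\circ$.

\section{Preliminaries}\label{prelim-sect}

An \emph{inversion} of $w\in\tS_n$ is a pair $(p,q)$ with $p<q$ and $w(p)>w(q)$. Call $s_k$ an
\emph{ascent} of $w$ if $w(k)<w(k+1)$. We use three textbook facts
\cite[\S8.3 and Theorem 1.4.3]{BB}:
\begin{itemize}
\item The length $\ell(w)$ counts the inversions of $w$ up to translation.
\item One has $\ell(ws_k)>\ell(w)$ exactly when $s_k$ is an ascent of $w$.
\item (Strong exchange.) If $t$ is a reflection and $\ell(vt)<\ell(v)$, then any reduced word for
$v$ becomes a word for $vt$ on deleting a suitable letter.
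\end{itemize}
Note that the only inversions of $s_k$ are the translates of $(k,k+1)$.

Let $y\in\tI_n$. Translates of cycles of $y$ are again cycles, so two cycles are either translates
of each other or have no congruence class in common. Also, $y(p)\equiv p$ forces $y(p)=p$, since
$y(p)=p+mn$ gives $p=y(p+mn)=p+2mn$. For a simple generator $s$, put $y\star s=s\circ y\circ s$.
The next two lemmas are standard (cf.\ \cite[\S2.2]{HMP}); we include their proofs.

\begin{lemma}\label{dem-lem}
Let $y\in\tI_n$ and $s=s_k$. If $s$ is not an ascent of $y$ then $y\star s=y$. If it is, then
$y\star s=ys$ when $y$ fixes both $k$ and $k+1$, and $y\star s=sys$ otherwise.
\end{lemma}

\begin{proof}
If $s$ is not an ascent then $ys$ and $sy=(ys)^{-1}$ are shorter than $y$, so $y\star s=y$.
Otherwise $y\circ s=ys$. Now $s\circ ys$ equals $ys$ if $(k,k+1)$ is an inversion of $(ys)^{-1}=sy$,
and equals $sys$ if not. The first alternative means that $(y(k),y(k+1))$ is a translate of
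$(k,k+1)$, that is, that $y$ fixes $k$ and $k+1$.
\end{proof}

\begin{lemma}\label{prefix-lem}
Let $r_1\cdots r_l$ be a reduced word for an atom of $z$. Put $z_0=1$ and $z_q=z_{q-1}\star r_q$.
Then $z_l=z$, and each $r_q$ is an ascent of $z_{q-1}$.
\end{lemma}

\begin{proof}
Associativity gives $z_l=z$. If $r_q$ were not an ascent of $z_{q-1}$ then $z_q=z_{q-1}$, and the
Demazure product $u$ of the other $l-1$ letters would be a shorter solution of $u^{-1}\circ u=z$.
\end{proof}

\section{Covering transformations}\label{cover-sect}

Given $y\in\tI_n$ and a reflection $t=t_{ij}$ with $i<j$, we use the following notation. The cycles
of $y$ containing $i$ and $j$ are
\[
\{a,b\}=\{i,y(i)\}\quad\text{and}\quad\{c,d\}=\{j,y(j)\},\qquad\text{where $a\leq b$ and $c\leq d$}.
\]
We set $E=\{a,b,c,d\}+n\ZZ$, and let $\bar y$ be the involution that is the identity on $E$ and
agrees with $y$ elsewhere.

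\begin{definition}\label{arrow-def}
Write $y\goes{t}z$ if one of the following holds:
\begin{enumerate}
\item[(A)] $a<b=i$ and $j=c<d$, and $z=tyt$.
\item[(B)] $i=a$ and $j=d$; $a\equiv c$; $a<c$; and $z=t_{ad}\,\bar y$.
\item[(C)] $i=a$ or $j=d$; $a\not\equiv c$; $a<c<b<d$; and $z=t_{ad}\,t_{cb}\,\bar y$.
\item[(D)] $i=a$ or $j=d$; $a\not\equiv c$; $b<c$; $z=t_{ad}\,\bar y$; and neither $y$ nor $z$ has a
fixed point strictly between $b$ and $c$.
\end{enumerate}
\end{definition}

The last clause of (D) is the added condition that makes the induction work. The reflection $t$
determines $(i,j)$ up to translation, and the choice does not affect the definition. The conditions
on $i,j,a,b,c,d$ in the four types are mutually exclusive. Hence \emph{for given $y$ and $t$, at most
one $z$ satisfies $y\goes{t}z$}.

The mirror symmetry reverses the order of $\ZZ$ and exchanges the roles of $(i,a,b)$ and $(j,d,c)$.
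It preserves each type, because $a\equiv c$ holds if and only if $b\equiv d$, and then $c-a=d-b$.

\begin{lemma}\label{base-lem}
If $s=s_k$ is an ascent of $y\in\tI_n$ then $y\goes{s}y\star s$.
\end{lemma}

\begin{proof}
Here $(i,j)=(k,k+1)$. If $i$ is a left endpoint, then $j\leq y(i)<y(j)$, so $j$ is also a left
endpoint and $i=a<j=c<b<d$. Conjugation by $s$ replaces $\{a,b\}$ and $\{c,d\}$ by $\{c,b\}$ and
$\{a,d\}$, so (C) holds. The case where $j$ is a right endpoint is the mirror image.

Otherwise $i=b$ and $j=c$. If $y$ fixes neither of these then (A) holds. If it fixes at least one,
then $i=a$ or $j=d$, and $a\not\equiv c$, and Lemma~\ref{dem-lem} gives $y\star s=t_{ad}\,\bar y$.
As $c=b+1$, (D) holds.
\end{proof}

\begin{lemma}\label{step-lem}
Suppose $y\goes{t}z$, and let $s=s_k\neq t$ be an ascent of both $y$ and $z$. Then
$y\star s\goes{sts}z\star s$.
\end{lemma}

\begin{proof}
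Put $y'=y\star s$ and $z'=z\star s$. We have $sts=t_{s(i),s(j)}$, and $s(i)<s(j)$ since $s\neq t$.
Let $F$ be the set of integers fixed by at least one of $y$ and $z$.

Outside $E$ the involutions $y$ and $z$ agree. In types (A), (B), and (C) we have $a<b$ and $c<d$
(in type (B) because $i\not\equiv j$), and the formula for $z$ shows that $E\cap F=\varnothing$.
In type (D), either $a=b$ is fixed by $y$, or $b$ is fixed by $z$ and $a\notin F$; the same holds
for $d$ and $c$ in place of $a$ and $b$. Thus in type (D) we have $E\cap F=\{b,c\}+n\ZZ$, and $b$
and $c$ are consecutive elements of $F$.

\medskip\noindent
\emph{Case 1: $k$ and $k+1$ are not both in $F$.}
Then $y'=sys$ and $z'=szs$, so the whole configuration is relabelled by $s$. The type is therefore
unchanged, provided that $s$ preserves the order of each pair of integers compared in its
definition. Every such pair is $(i,j)$, an inversion of $y$ or $z$, a pair of congruent integers,
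or a pair of elements of $F$. None of these is a translate of $(k,k+1)$, as required.

\medskip\noindent
\emph{Case 2: $k$ and $k+1$ are both in $F\setminus E$.}
Then $y'=ys$ and $z'=zs$, and $s$ fixes $E$ pointwise. The numbers $i,j,a,b,c,d$ stay the same,
$\bar y$ becomes $\bar ys$, and $F$ shrinks. The type is again unchanged.

\medskip
In the remaining cases $k$ and $k+1$ lie in $F$ and at least one lies in $E$. So the type is (D),
and after translating $k$ we may assume that $\{k,k+1\}$ contains $b$ or $c$. Since $b$ and $c$
are consecutive in $F$, either $(k,k+1)=(b,c)$, or $k+1=b$, or $k=c$. The last two possibilities
are mirror images, so only the first two need attention.

\medskip\noindent
\emph{Case 3: $(k,k+1)=(b,c)$.}
The involution $z$ permutes $\{a,b,c,d\}$, sending $a$ to the largest element and $d$ to the
smallest. As $z(b)<z(c)$, we must have $a<b<c<d$. Hence $y'=sys$ has the cycles $\{a,c\}\ni s(i)$
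and $\{b,d\}\ni s(j)$, and $z'=zs=t_{ad}\,t_{bc}\,\bar y$. Moreover $s(i)=a$ or $s(j)=d$, and
$\bar y$ is unchanged. This is type (C).

\medskip\noindent
\emph{Case 4: $k+1=b$.}
As $k\in F$ and $k\not\equiv b$, either $k\notin E$ or $k\equiv c$. Both imply $k\leq y(k)$, so
\[
k\leq y(k)<y(k+1)=a\leq b=k+1.
\]
Thus $y$ fixes both $k$ and $k+1=a=i$. It follows that $y'=ys$ has the cycle $\{k,k+1\}$, whose left
endpoint is $s(i)$, that $\bar y$ is unchanged, and that $z'=szs=t_{k,s(d)}\,\bar y$.

If $k\not\equiv c$ then $s$ fixes $c$ and $d$, and the cycle of $y'$ containing $s(j)=j$ is still
$\{c,d\}$. All fixed points of $y'$ and $z'$ lie in $s(F)=F$, so we are in type (D). If $k\equiv c$
then $c=d=j$, and $s(j)=c+1$ is the right endpoint of the cycle $\{c,c+1\}$ of $y'$. Since $k<c$,
we are in type (B).
\end{proof}

Because $y\goes{t}z$ holds for at most one $z$, the next statement implies Theorem~\ref{cover-thm}.

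\begin{theorem}\label{formula-thm}
Let $y,z\in\tI_n$ and let $t$ be a reflection. If $w\in\cA(y)$, $wt\in\cA(z)$, and
$\ell(wt)=\ell(w)+1$, then $y\goes{t}z$.
\end{theorem}

\begin{proof}
Choose a reduced word $wt=r_1\cdots r_l$. By strong exchange, deleting some letter $r_p$ leaves a
word for $w$, which is reduced since $\ell(w)=l-1$. For $p\leq q\leq l$ put
\[
v_q=r_1\cdots r_q,\qquad
w_q=r_1\cdots\widehat{r_p}\cdots r_q,\qquad
t_q=r_q\cdots r_{p+1}\,r_p\,r_{p+1}\cdots r_q,
\]
so that $w_q=v_qt_q$, and let $y_q=w_q^{-1}\circ w_q$ and $z_q=v_q^{-1}\circ v_q$.

By Lemma~\ref{prefix-lem}, $t_p=r_p$ is an ascent of $y_p$, so Lemma~\ref{base-lem} gives
$y_p\goes{t_p}z_p$. Let $p\leq q<l$. Applying Lemma~\ref{prefix-lem} to both words shows that
$r_{q+1}$ is an ascent of $y_q$ and of $z_q$. It differs from $t_q$, since $v_qr_{q+1}$ is longer
than $v_q$ while $v_qt_q$ is shorter. Lemma~\ref{step-lem} therefore carries the relation
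$y_q\goes{t_q}z_q$ from $q$ to $q+1$. For $q=l$ it reads $y\goes{t}z$.
\end{proof}

\begin{example}
Take $n=4$ and $wt=s_2s_1s_3s_2$, and delete the first letter. The proof produces
\[
1\goes{t_{23}}t_{23},\qquad
t_{12}\goes{t_{13}}t_{13},\qquad
t_{12}t_{34}\goes{t_{14}}t_{14},\qquad
t_{13}t_{24}\goes{t_{14}}t_{14}t_{23}.
\]
The three steps are Case 4, its mirror image, and Case 3.
\end{example}

\begin{remark}
If $y\goes{t_{ij}}z$ then $z$ is the involution $\tau^n_{ij}(y)$ of \cite[Definition 8.6]{M}, so
Theorem~\ref{formula-thm} contains \cite[Theorem 8.10]{M}. The formulas there are the same as ours,
except that some are written as conjugates of $y$. To compare them, note that
$z=t_{ac}yt_{ac}=t_{bd}yt_{bd}$ in type (C), and that $z=t_{bc}yt_{bc}$ in type (D) when $y$ fixes
exactly one of $i$ and $j$.
\end{remark}

\section{Order isomorphisms}\label{order-sect}

This section proves Theorem~\ref{match-thm} and does not use Section~\ref{cover-sect}. We begin
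with the definitions from \cite{M}, recording the weight of each $2$-cycle at its right endpoint.

The \emph{absolute length} $\ell'(z)$ of $z\in\tI_n$ is its number of $2$-cycles up to translation.
A \emph{weighted involution} is a pair $\theta=(w,\phi)$, where $w\in\tI_n$ and $\phi:\ZZ\to\NN$ is
$n$-periodic and is zero away from the right endpoints of $w$. Set
\[
\wt(\theta)=\phi(1)+\dots+\phi(n),\qquad \ell(\theta)=\ell(w)+2\wt(\theta),\qquad \ell'(\theta)=\ell'(w).
\]
Let $\cM_n$ consist of the weighted involutions in which every $2$-cycle has the form $\{k,k+1\}$.
Order this set by declaring that $(w,\phi)\preceq(w,\psi)$ when $\phi\leq\psi$ pointwise.

If $\phi$ is periodic and $\phi(k)>\phi(k+1)$, let $\phi\pi_k$ be the periodic function with values
$\phi(k+1)$ and $\phi(k)-1$ at $k$ and $k+1$ respectively, which agrees with $\phi$ on the other
congruence classes.

\begin{definition}\label{maps-def}
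Let $\theta$ be a weighted involution and let $z\in\tI_n$.
\begin{enumerate}
\item[(a)] Starting from $\theta$, apply moves $(w,\phi)\mapsto(s_kws_k,\phi\pi_k)$, where
$\phi(k)>\phi(k+1)$, until the weight is zero. The resulting involution is $\omega_R(\theta)$.
\item[(b)] For each $2$-cycle $\{a<b\}$ of $z$, let $p$ be the number of cycles $\{u,v\}$ of $z$ with
$u<a<v$, and let $q$ be the number with $u<a<v<b$. Then $\lambda_R(z)$ has the $2$-cycles
$\{a+p,a+p+1\}$, with weights $b-a-q-1$.
\item[(c)] The order $\prec_R$ is generated by the relations $z\prec_R t_{ij}zt_{ij}$, where $i$ is a
right endpoint of $z$ and $j$ is the least integer with $j>i$ and $z(j)>z(i)$.
\end{enumerate}
\end{definition}

The arguments below show that these constructions are well defined. Their mirror images are
$\omega_L$, $\lambda_L$, and $\prec_L$. The mirror symmetry preserves $\cM_n$, $\prec$, $\ell$, and
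$\ell'$, so it is enough to treat the right-handed versions.

The \emph{code} of $g\in\tS_n$ is the periodic function $\kappa_g(k)=|\{l>k: g(l)<g(k)\}|$. Its sum
over a period is $\ell(g)$. The following facts are well known; see \cite{BB96} and \cite[\S2]{MZ}
for parts (a) and (b).

\begin{lemma}\label{code-lem}
Let $g\in\tS_n$ and $k\in\ZZ$.
\begin{enumerate}
\item[(a)] We have $\kappa_g(k)>\kappa_g(k+1)$ if and only if $g(k)>g(k+1)$, and then
$\kappa_{gs_k}=\kappa_g\pi_k$.
\item[(b)] Each $n$-periodic $\phi:\ZZ\to\NN$ that has a zero is the code of exactly one affine
permutation.
\item[(c)] We have $g(k)-k=\kappa_g(k)-|\{l<k: g(l)>g(k)\}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. For (b), induct on the sum of $\phi$ over a period. Only
the identity has code zero. If $\phi\neq0$, choose $k$ with $\phi(k)>\phi(k+1)$. Then $\phi\pi_k$
still has a zero, so it is the code of a unique $h$, and $h(k)<h(k+1)$ by (a). Again by (a), $hs_k$
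is the one element with code $\phi$. Part (c) holds for $g=1$. Right multiplication by a simple
generator moves a given entry of $g$ past at most one neighbour, and this changes both sides of the
identity for that entry by the same amount.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{match-thm}]
Not every integer is a right endpoint, so each weighted involution is $\theta=(w,\kappa_g)$ for a
unique $g\in\tS_n$, and $\wt(\theta)=\ell(g)$. By Lemma~\ref{code-lem}(a), a move is available
unless $g=1$, and it replaces $(w,g)$ by $(s_kws_k,gs_k)$. This leaves $gwg^{-1}$ unchanged, so
\[
\omega_R(\theta)=gwg^{-1}.
\]
Call this involution $z$.

\medskip\noindent
\emph{Bijectivity.}
A pair $(w,\kappa_g)$ lies in $\cM_n$ exactly when each cycle of $w$ is $\{k\}$ or $\{k,k+1\}$ with
$\kappa_g(k)=0$. Equivalently, the sequence $\dots,g(0),g(1),g(2),\dots$ lists the cycles of $z$ one
after another, each beginning with its least element, and these least elements increase. Every
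$z\in\tI_n$ has such a listing, unique up to a shift of the index. The cycles whose least elements
lie in a given interval of $n$ integers together represent each congruence class once, so the
listing satisfies $g(k+n)=g(k)+n$. The sum $\sum_{k=1}^n(g(k)-k)$ is a multiple of $n$ and changes
by $n$ under a unit shift, so exactly one shift lies in $\tS_n$. As $w=g^{-1}zg$, the map
$\omega_R:\cM_n\to\tI_n$ is a bijection. From now on let $\theta\in\cM_n$.

\medskip\noindent
\emph{The inverse.}
Let $a,b,p,q$ be as in Definition~\ref{maps-def}(b), and write $a=g(k)$ and $b=g(k+1)$. Exactly $p$
entries larger than $a$ precede $a$, so $k=a+p$ by Lemma~\ref{code-lem}(c). The entries that follow
$b$ and are smaller than $b$ are the integers strictly between $a$ and $b$, apart from the $q$
already listed. So $\kappa_g(k+1)=b-a-q-1$, and $\theta=\lambda_R(z)$.

\medskip\noindent
\emph{Lengths.}
As $z$ and $w$ are conjugate, $\ell'(z)=\ell'(w)=\ell(w)$. Within a single $2$-cycle, $z$ has one
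inversion and the listing $g$ has no pair out of order. Now take cycles $\{a\leq b\}$ and
$\{c\leq d\}$ of $z$ with $a<c$, and count pairs with one element in each:
\[
\begin{array}{l|cccc}
 & b<c & c<b<d & c=d<b & c<d<b\\ \hline
\text{pairs listed out of order by $g$} & 0&1&1&2\\
\text{inversions of $z$} & 0&2&2&4
\end{array}
\]
Summing up to translation gives $\ell(z)=\ell'(z)+2\ell(g)=\ell(\theta)$.

\medskip\noindent
\emph{Orders.}
Let $k$ be a right endpoint of $w$. Then $i=g(k)$ is a right endpoint of $z$, and all right endpoints
of $z$ arise in this way. Define $j$ as in Definition~\ref{maps-def}(c). A translate $e$ of $z(i)$
satisfies $i<e<i+n$ and $z(e)>e>z(i)$, so $j$ exists and $j<i+n$. The inversions of $t=t_{ij}$ are
therefore the translates of $(i,j)$, and of $(i,e)$ and $(e,j)$ for $i<e<j$.

An integer $e>i$ is listed after $i$ if and only if $z(e)>z(i)$. Hence $j=g(l)$ for some $l>k$, while
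each $e$ with $i<e<j$ is $g(m)$ for some $m<k$. Up to translation, passing from $g$ to $tg$ thus adds
the inversion $(k,l)$, replaces each inversion $(m,k)$ of this kind by $(m,l)$, and changes nothing
else. So $\kappa_{tg}$ arises from $\kappa_g$ by adding one on $k+n\ZZ$. The elements
$(w,\kappa_{tg})$ obtained in this way are precisely the covers of $\theta$ in $\prec$, and
$\omega_R(w,\kappa_{tg})=tzt$. Thus $\omega_R$ matches the relations that generate $\prec$ with those
that generate $\prec_R$.
\end{proof}

\begin{remark}
The listing $g$ is a periodic form of the standard cycle notation behind Foata's fundamental
transformation. It appears in \cite[Theorem 5.12]{M} as $\alpha_R(z)^{-1}$, where the formula is
deduced from Theorem~\ref{match-thm}. We have reversed the order of the two results.
\end{remark}

\appendix
\section{Index of symbols}

\begin{center}
\begin{tabular}{l|lr}
Symbol & Meaning & \\ \hline
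$\tS_n$, $\tI_n$ & Affine permutations and affine involutions & \S\ref{intro-sect}\\
$\cA(z)$ & Atoms of $z$ & \S\ref{intro-sect}\\
$y\star s$ & The product $s\circ y\circ s$ & \S\ref{prelim-sect}\\
$\bar y$ & $y$ with the cycles through $i+n\ZZ$ and $j+n\ZZ$ erased & \S\ref{cover-sect}\\
$y\goes{t}z$ & The relation carried along a reduced word & Def.~\ref{arrow-def}\\
$\cM_n$, $\prec$ & Weighted matchings and their order & \S\ref{order-sect}\\
$\omega_R$, $\lambda_R$, $\prec_R$ & The maps and order in Theorem~\ref{match-thm} & Def.~\ref{maps-def}\\
$\kappa_g$ & Code of $g$ & \S\ref{order-sect}
\end{tabular}
\end{center}

\end{document}
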